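\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}
\let\phe=\varphi
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}

\title[Herman rings of elliptic skew products]{Infinitely many Herman rings near an elliptic invariant fiber}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the periodic Fatou components of polynomial skew products near an elliptic invariant fiber. Peters and Raissy proved that they all bulge from the fiber if the multiplier is Brjuno and the fiber polynomial has only attracted critical points. Ye recently ruled out wandering domains without these assumptions. We show that the bulging description and the finiteness of the number of periodic components both fail in general. Fix any irrational rotation and a generic polynomial in the boundary of the Mandelbrot set, or in its analogue in higher degree. Then every skew product extending this polynomial is either a direct product, or has infinitely many attracting Herman rings accumulating on the fiber. Over any Brjuno rotation we also construct a skew product with quadratic fibers and polynomial coefficients that has infinitely many attracting invariant curves over each circle $|z|=r$, $0<r<1$. The rings are born at resonant fixed points, and renormalization carries them to arbitrarily small scales.
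\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Fatou set of a polynomial in one variable is governed by two theorems: every component is eventually periodic, and only finitely many components are periodic. Much recent work asks what remains of this picture for polynomial skew products
$$
F(z,w)=(f(z),g_z(w))
$$
near the fiber over a fixed point of $f$. A Fatou component of the fiber polynomial is said to \emph{bulge} if it lies in a two-dimensional Fatou component. Near a super-attracting fiber there are only bulging components \cite{Lilov}, and the same holds near large classes of attracting fibers \cite{PS, JS}. Near a parabolic fiber there can be wandering domains \cite{ABDPR}.

This paper concerns elliptic fibers. After linearizing the base, an \emph{elliptic skew product} is a map
\begin{equation}\label{eq:F}
F(z,w)=(\lambda z,g_z(w)),\qquad \lambda=e^{2\pi i\theta},\quad \theta\in\mathbb R\setminus\mathbb Q,
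\end{equation}
of $D\times\C$, where $D$ is a disk centered at $0$. The $g_z$ are non-constant polynomials with coefficients holomorphic in $z$, and their degree is a constant $d\ge2$ for $z$ near $0$.

Peters and Raissy \cite{PR} assumed that $\lambda$ is Brjuno and that each critical point of $g_0$ lies in an attracting or parabolic basin. They proved that the Fatou components near $\{z=0\}$ are then exactly the bulging ones. Ye \cite{Ye} has since excluded wandering domains for all $\lambda$ and all $g_0$, leaving the description of the periodic components open. It was known that the bulging description can fail when $g_0$ has a Siegel disk in exact resonance with $\lambda$ \cite{BFP}. One could still hope that indifferent cycles of $g_0$ are the only obstruction, or at least that the number of periodic components is finite. We show that neither is true.

Write $\pi(z,w)=z$. We call a Fatou component $\Omega$ a \emph{Herman basin} if $\pi(\Omega)$ is an annulus $\{r_1<|z|<r_2\}$ with $r_1>0$, and $\Omega$ contains a holomorphic graph over this annulus that is invariant under an iterate $F^p$ and attracts all $F^p$-orbits in $\Omega$. The graph is an \emph{attracting Herman ring}, in the sense of the classification of recurrent components in \cite{FS}. A Herman basin stays away from the invariant fiber, so it is not a bulging component.

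A polynomial is \emph{Misiurewicz} if all its critical points are strictly preperiodic. Let $\mathcal S_d$ be the closure of the set of monic centered Misiurewicz polynomials of degree $d$. This compact set is the support of the bifurcation measure and the Shilov boundary of the connectedness locus \cite{DF}. In particular $\mathcal S_2$ is the boundary $\partial M$ of the Mandelbrot set. Our main theorem is a dichotomy.

\begin{thm}\label{thm:main}
Let $\lambda$ be any irrational rotation and let $d\ge2$. There is a residual set $\mathcal R\subset\mathcal S_d$, consisting of polynomials with only repelling cycles, such that every elliptic skew product \eqref{eq:F} with $g_0\in\mathcal R$ satisfies one of the following.
\begin{enumerate}
\item Near the invariant fiber, $F$ is conjugate to the product $(\lambda z,g_0(w))$ by a change of coordinates that is affine in $w$.
\item Every neighborhood of the invariant fiber meets infinitely many cycles of Herman basins.
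\end{enumerate}
\end{thm}

A polynomial in $\mathcal R$ has no bounded Fatou component. Nevertheless every non-trivial way of extending it off the fiber creates infinitely many periodic components with bounded orbits. The simplest quadratic maps already do this.

\begin{cor}\label{cor:P2}
Let $\lambda$ be Brjuno. For $c$ in a residual subset of $\partial M$, the quadratic endomorphism of $\mathbb P^2$ given by
$$
(z,w)\mapsto(\lambda z+z^2,\ w^2+c+z)
$$
has infinitely many cycles of attracting Herman rings.
\end{cor}

Holomorphic maps in two variables with infinitely many sinks have been known since \cite{Buzzard, Gavosto}. The maps \eqref{eq:F} have no sinks at all, and we know of no earlier polynomial map of $\C^2$ with infinitely many cycles of Herman rings. Attracting Herman rings for H\'enon maps were constructed only recently, by Krikorian \cite{Krikorian}.

The rings in Theorem \ref{thm:main} are found over smaller and smaller circles. Finiteness can also fail over a single circle.

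\begin{thm}\label{thm:circle}
Let $\lambda$ be Brjuno. There are a disk $S\subset\C\setminus\{0\}$ and an arc $I$ of the unit circle with the following property. For every $s\in S$, and for $\mu$ in a residual subset of $I$, the map
\begin{equation}\label{eq:family}
F(z,w)=\big(\lambda z,\ (1+z)(\mu w+(z-s)w^2)\big)
\end{equation}
of $\D\times\C$ has infinitely many invariant Herman basins over each circle $\{|z|=r\}$, $0<r<1$.
\end{thm}

Over one circle, \eqref{eq:family} is a fibered quadratic polynomial in the sense of Sester \cite{Sester}. Ponce \cite{Ponce} showed that such a map, with continuous coefficients, can have more than one attracting invariant curve. By Theorem \ref{thm:circle} it can have infinitely many, even when the coefficients are trigonometric polynomials of degree two and the rotation number is the golden mean.

The difficulty in both theorems is to produce any attracting ring. The mean of a coefficient of $g_z$ over a circle is its value at $z=0$. Likewise, by subharmonicity, an invariant graph over a disk cannot be attracting unless its center is an attracting periodic point of $g_0$. We therefore look for graphs that do not extend to the center. They appear, close to $\{z^jw=\mathrm{const}\}$, when one unfolds a resonance $\lambda^j\mu=1$ between $\lambda$ and the multiplier $\mu$ of a fixed point of $g_0$. The next proposition gives a condition under which they are attracting while $|\mu|=1$. We write $[u]_n$ for the coefficient of $z^n$ in $u(z)$. Trapping tubes, which are stable neighborhoods of attracting graphs, are defined in Section \ref{sec:tubes}.

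\begin{prop}\label{prop:resonance}
Let $\lambda$ be Brjuno and $j\ge1$. Let $F_\eps(z,w)=(\lambda z,g^\eps_z(w))$ be skew products of $D\times\C$, holomorphic in $\eps$ near $0$, with
$$
g^\eps_0(w)=\lambda^{-j}e^{i\eps}w+O(w^2),\qquad g^0_z(w)=\lambda^{-j}w+b(z)w^2 .
$$
Suppose that $[b]_j\neq0$ and that $\rho=[b^2]_{2j}/[b]_j^2$ has negative real part. Then for every compact annulus $A\subset D\setminus\{0\}$ centered at $0$, every $\delta>0$, and all sufficiently small real $\eps\ne0$, the map $F_\eps$ has a trapping tube over $A$ contained in $\{|w|<\delta\}$.
\end{prop}

The number $\rho$ is the \emph{r\'esidu it\'eratif} of an averaged parabolic germ, and the condition says that this germ is virtually attracting in the sense of \cite{BE}. The dynamics at the resonance itself is studied in \cite{BZ, BFP}, and the rings of \cite{Krikorian} also come from unfolding a resonance. A quadratic polynomial never has a virtually attracting parabolic point. We will see that the averaged germ of the skew product $(\nu z,w^2+c+z)$ can be virtually attracting. To prove Theorem \ref{thm:main} we then find this model as a limit of return maps, near a dense set of Misiurewicz polynomials and for all non-trivial extensions at once.

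Our sets of parameters are residual, and we make no claim about their measure. We also do not decide whether the bulging description holds when $g_0$ is itself Misiurewicz, a case raised in \cite{PR}. Theorem \ref{thm:main} shows that it cannot hold on any neighborhood of such a polynomial.

In Section \ref{sec:tubes} we show that trapping tubes give Herman basins. Section \ref{sec:resonance} contains the proof of Proposition \ref{prop:resonance} and its application to the model. Theorem \ref{thm:circle} is proved in Section \ref{sec:circle}. We study return maps in Section \ref{sec:return}, and prove Theorem \ref{thm:main} and Corollary \ref{cor:P2} in Section \ref{sec:main}.

\section{Trapping tubes}\label{sec:tubes}

\begin{defn}
Let $A=\{r\le|z|\le r'\}$ with $0<r<r'$. A \emph{tube} over $A$ is the image $T$ of $A\times\overline\D$ under an injective holomorphic map $(z,u)\mapsto(z,H(z,u))$, defined near $A\times\overline\D$. Its fibers are denoted by $T_z$. The tube is \emph{trapping} for a map $G(z,w)=(\nu z,G_z(w))$ with $|\nu|=1$ if $G_z(T_z)\subset\operatorname{int}T_{\nu z}$ for all $z\in A$.
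\end{defn}

By compactness, a tube remains trapping if $\nu$ is moved slightly along the unit circle and the maps $G_z$ are changed by a uniformly small amount on $T$. No arithmetic condition is involved.

We write $G^n(z,w)=(\nu^nz,G^n_z(w))$. For an invariant graph $\{w=\phe(z)\}$ we let $L(r)$ be the mean of $\log|G_z'(\phe(z))|$ over the circle $|z|=r$.

\begin{lemma}\label{lem:tube}
Let $F$ be an elliptic skew product, and let $T$ be a trapping tube over $A$ for $G=F^p$. Then $T$ contains a $G$-invariant holomorphic graph over $\operatorname{int}A$ with $L<0$. If $g_0$ has no attracting cycle, then the Fatou component $\Omega$ containing $\operatorname{int}T$ is a Herman basin, and its ring contains this graph.
\end{lemma}

\begin{proof}
Put $\nu=\lambda^p$. The maps $G_z\colon\operatorname{int}T_z\to\operatorname{int}T_{\nu z}$ contract the Poincar\'e metrics by a uniform factor. So the forward images of the graph $\{w=H(z,0)\}$ converge uniformly to a graph $\{w=\phe(z)\}$ that attracts $T$, has $L<0$, and satisfies
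\begin{equation}\label{eq:inv}
\phe(\nu z)=G_z(\phe(z)).
\end{equation}

Now assume that $g_0$ has no attracting cycle. Let $A'\subset D\setminus\{0\}$ be the largest open annulus centered at $0$ to which $\phe$ extends holomorphically. Equation \eqref{eq:inv} holds on $A'$, so points of the graph have bounded orbits. Suppose that $A'$ is a punctured disk. Since the degree is constant near $0$, the function $\phe$ is bounded near $0$ and extends to the center. Then $\phe(0)$ is a fixed point of $g_0^p$, and subharmonicity gives $\log|(g_0^p)'(\phe(0))|\le L(r)<0$ for circles in $\operatorname{int}A$. This is impossible, so $A'$ has positive inner radius.

By Hurwitz's theorem the iterates of $G$ are locally bounded on $\Omega$. Let $\Omega'$ be the component of $\Omega\cap\pi^{-1}(A')$ containing $\operatorname{int}T$. By Vitali's theorem, $G^n_z(w)-\phe(\nu^nz)\to0$ on $\Omega'$. We claim that $\Omega'=\Omega$. Otherwise there is a point $(z_0,w_0)\in\Omega\cap\partial\Omega'$, with $z_0\in\partial A'$. Choose $n_k\to\infty$ such that $\nu^{n_k}\to1$ and $G_z^{n_k}(w)$ converges on $\Omega$. The limit equals $\phe(z)$ on $\Omega'$, so its $w$-derivative vanishes on all of $\Omega$. It therefore extends $\phe$ to a small polar rectangle $U$ around $z_0$. Equation \eqref{eq:inv} then extends $\phe$ to each $\nu^nU$. These extensions agree on overlaps, and they cover the circle $|z|=|z_0|$. This contradicts the maximality of $A'$.

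Thus all orbits in $\Omega$ converge to the graph. The domain $\pi(\Omega)\subset A'$ is forward invariant under $\nu$, so it is an annulus. It remains to show that the graph over $\pi(\Omega)$ lies in $\Omega$.

The function $L$ is convex in $\log r$, or identically $-\infty$. Suppose that it is positive on some circle in $\pi(\Omega)$. We may assume that $G_z'(\phe(z))$ has no zeros on that circle. By unique ergodicity the graph over the circle is then uniformly repelling, so an orbit can converge to it only by landing on it. Only countably many points of each fiber do so, while the fibers of $\Omega$ are open. Hence $L\le0$ on $\pi(\Omega)$, and by convexity $L<0$ there. Using unique ergodicity again, for each circle in $\pi(\Omega)$ there is an $n$ such that $|(G^n_z)'(\phe(z))|<1/2$ on and near that circle. So the graph lies in the Fatou set, and being connected it lies in $\Omega$.
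\end{proof}

\section{Resonant fixed points}\label{sec:resonance}

We begin with a statement in one variable.

\begin{lemma}\label{lem:disk}
Let $R_\eps(u)=e^{i\eps}u+A_2(\eps)u^2+A_3(\eps)u^3+A_4(\eps)u^4$, with coefficients holomorphic near $\eps=0$. Suppose that $a=A_2(0)\ne0$ and that $\rho=1-A_3(0)/a^2$ has negative real part. Then there is a $c>0$ such that, for small real $\eps\neq0$, the map $R_\eps$ has a fixed point $u_\eps=O(\eps)$ and
$$
|u-u_\eps|\le|\eps|^{5/2}\quad\Longrightarrow\quad|R_\eps(u)-u_\eps|\le|\eps|^{5/2}-c|\eps|^{9/2}.
$$
\end{lemma}

\begin{proof}
The fixed points near the origin are $0$ and $u_\eps=-i\eps/a+O(\eps^2)$. The second has multiplier $m=1-i\eps+O(\eps^2)$. Integrating $du/(u-R_\eps(u))$ over a small fixed circle gives
$$
\frac1{1-e^{i\eps}}+\frac1{1-m}\longrightarrow\frac{A_3(0)}{a^2}=1-\rho\qquad(\eps\to0).
$$
For real $\eps$ the first term has real part $1/2$. Hence
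$$
\frac{1-|m|^2}{2|1-m|^2}=\re\frac1{1-m}-\frac12\longrightarrow-\re\rho>0,
$$
and $|m|\le1-2c\eps^2$ for some $c>0$. On the given disk, $|R_\eps(u)-u_\eps|\le|m||\eps|^{5/2}+O(|\eps|^5)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:resonance}]
Put $\mu=\lambda^{-j}$. Expand $g^\eps_z(w)$ in monomials $\eps^lw^k$, with coefficients holomorphic on $D$. We simplify the terms of degree $l+k=1,2,3,4$ in turn, using changes of coordinates
$$
w\mapsto w+h(z)\eps^lw^k,\qquad (l,k)\ne(0,0),(0,1).
$$
Such a change adds $\mu h(z)-\mu^kh(\lambda z)$ to the coefficient of $\eps^lw^k$, and otherwise affects only terms of higher degree. For $h=z^n$ the added term is $\mu(1-\lambda^{n-j(k-1)})z^n$, which vanishes only if $n=j(k-1)$. Since $\lambda$ is Brjuno, $|\lambda^n-1|^{-1}$ grows subexponentially. So we can remove all other powers of $z$ with a function $h$ holomorphic on $D$. In the resulting coordinates the fiber maps are
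$$
w\mapsto\sum_{k=1}^4a_k(\eps)z^{j(k-1)}w^k+O\big((|\eps|+|w|)^5\big),
$$
locally uniformly in $z$, with polynomials $a_k$.

The origin is fixed by every $F_\eps$, so the changes with $k=0$ have $h(0)=0$. The origin therefore remains fixed, with vertical multiplier $\mu e^{i\eps}$. This gives $a_1(\eps)=\mu e^{i\eps}+O(\eps^4)$. In the coordinate $u=z^jw$ the fiber maps become
\begin{equation}\label{eq:normal}
u\mapsto R_\eps(u)+O\big((|\eps|+|u|)^5\big),
\end{equation}
uniformly over $A$, where $R_\eps$ has the form in Lemma \ref{lem:disk} with $A_k=\lambda^ja_k$.

To compute $a$ and $\rho$, set $\eps=0$ and use the coordinate $V=-1/(z^jw)$. Before the normalization the fiber maps are
$$
V\mapsto V+B(z)+\frac{B(z)^2}{V}+O(V^{-2}),\qquad B(z)=\lambda^jz^{-j}b(z).
$$
After it they are $V\mapsto V+a+(a^2-A_3(0))/V+O(V^{-2})$. At $\eps=0$ the normalization has the form $V\mapsto V+h_0(z)+h_1(z)/V+O(V^{-2})$, with $h_0,h_1$ holomorphic on $D\setminus\{0\}$. It changes the two displayed coefficients by the coboundaries $h_i(\lambda z)-h_i(z)$, and so preserves their means over circles. Thus
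$$
a=\lambda^j[b]_j,\qquad a^2-A_3(0)=\lambda^{2j}[b^2]_{2j},
$$
and the number $\rho$ of Lemma \ref{lem:disk} is the one in the proposition.

On $T=\{z\in A,\ |u-u_\eps|\le|\eps|^{5/2}\}$ the error in \eqref{eq:normal} is $O(|\eps|^5)$, which is less than the margin $c|\eps|^{9/2}$. So $T$ is trapping. In the original coordinates, $w=O(\eps)$ on $T$.
\end{proof}

We apply the proposition to the model
$$
Q_{\nu,c}(z,w)=(\nu z,\ w^2+c+z).
$$

\begin{prop}\label{prop:model}
There are $\nu_0$ on the unit circle and a Misiurewicz parameter $c_0$ such that $Q_{\nu_0,c_0}$ has a trapping tube.
\end{prop}

\begin{proof}
Let $\nu=e^{2\pi i\alpha}$ with $\alpha$ Diophantine. Put $\mu_\eps=\nu^{-1}e^{i\eps}$ and $c=\mu_\eps/2-\mu_\eps^2/4$. After a translation in $w$, the fiber maps of $Q_{\nu,c}$ are $\mu_\eps w+w^2+z$.

For $\eps=0$ the eigenvalues at the origin are $\nu$ and $\nu^{-1}$. The divisors $\nu^n-\nu^{\pm1}$, $n\ge2$, satisfy a Diophantine estimate. By P\"oschel's theorem \cite{Po} there is an invariant curve tangent to the eigenspace of $\nu$. It is a graph $\{w=\phe(z)\}$ with $\phe(0)=0$ and $\phe(\nu z)=\nu^{-1}\phe(z)+\phe(z)^2+z$, so
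$$
[\phe]_1=\frac1{\nu-\nu^{-1}},\qquad[\phe]_2=\frac{\nu[\phe]_1^2}{\nu^3-1}.
$$
Write $\ell=\log(1+2\nu\phe)=\sum_{n\ge1}\ell_nz^n$, and set
$$
E_n=\frac1{\nu^n-1}-1=-\frac32-\frac i2\cot(\pi n\alpha).
$$
Then $\ell_1=2\nu[\phe]_1\ne0$ and $\ell_2=\ell_1^2E_3/2$. The function $\psi=\exp\sum\ell_nz^n/(\nu^n-1)$ is holomorphic near $0$ and satisfies $\psi(\nu z)=e^{\ell(z)}\psi(z)$. The substitution $w=\phe(z)+\psi(z)W$ does not affect the invariant fiber. For $\eps=0$ it turns the fiber maps into $\nu^{-1}W+b(z)W^2$, where
$$
b=\psi e^{-\ell}=\exp\big(\ell_1E_1z+\ell_2E_2z^2+\cdots\big).
$$
We are in the setting of Proposition \ref{prop:resonance} with $j=1$. Here $[b]_1=\ell_1E_1\ne0$ and $[b^2]_2=2\ell_1^2E_1^2+2\ell_2E_2$, so that
$$
\rho=2+\frac{E_2E_3}{E_1^2}.
$$

Let $\alpha$ increase to $1/3$. Then $E_1\to E=-\frac32-\frac{i}{2\sqrt3}$ and $E_2\to\overline E$. So $E_2/E_1^2$ tends to $\overline E^{\,3}/|E|^4$, which has positive imaginary part. Meanwhile $\re E_3=-3/2$ and $\operatorname{Im}E_3\to+\infty$. Hence $\re\rho\to-\infty$.

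Fix a Diophantine $\alpha$ with $\re\rho<0$, and let $\nu_0=\nu$. For small real $\eps\neq0$ the map $Q_{\nu_0,c}$ has a trapping tube. The parameter $c$ lies on the main cardioid, hence in $\partial M$. The tube persists for nearby parameters, and Misiurewicz parameters are dense in $\partial M$.
\end{proof}

\section{Infinitely many rings over one circle}\label{sec:circle}

For the family \eqref{eq:family} we can compute $\rho$ at all the resonances $\mu=\lambda^{-j}$. We will show that $\re\rho<0$ at a set of resonances that is dense in an arc.

\begin{proof}[Proof of Theorem \ref{thm:circle}]
The function
$$
\psi(z)=\exp\sum_{n\ge1}\frac{(-1)^{n-1}z^n}{n(\lambda^n-1)}
$$
is holomorphic and zero-free on $\D$, and $\psi(\lambda z)=(1+z)\psi(z)$. The substitution $w=\psi(z)W$ turns the fiber maps of \eqref{eq:family} into $\mu W+b(z)W^2$, with $b=(z-s)\psi$. The coefficients $\psi_n=[\psi]_n$ and $\chi_n=[\psi^2]_n$ satisfy $\psi_0=\chi_0=1$ and
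\begin{equation}\label{eq:rec}
(\lambda^n-1)\psi_n=\psi_{n-1},\qquad(\lambda^n-1)\chi_n=2\chi_{n-1}+\chi_{n-2}.
\end{equation}
In particular $\psi_n\neq0$ for all $n$. Put $\Delta_j=(\lambda^j-1)\chi_{2j}-\chi_{2j-1}$. From \eqref{eq:rec} we obtain $[b]_j=-(1+s-\lambda^j)\psi_j$ and
$$
[b^2]_{2j}=\chi_{2j-2}-2s\chi_{2j-1}+s^2\chi_{2j}=(1+s-\lambda^j)^2\chi_{2j}+2(1+s)\Delta_j .
$$
So if $\Delta_j\neq0$ and $1+s\ne\lambda^j$, the invariant at the resonance $\mu=\lambda^{-j}$ is
\begin{equation}\label{eq:rho}
\rho_j(s)=\frac{\Delta_j}{\psi_j^2}\left(\frac{\chi_{2j}}{\Delta_j}+\frac{2(1+s)}{(1+s-\lambda^j)^2}\right).
\end{equation}

We first bound the term $\chi_{2j}/\Delta_j$ for enough values of $j$. With $x=\lambda^j$, the recursion gives
$$
\begin{aligned}
\Delta_j&=(x+1)\chi_{2j}-(\lambda x^2-1)\chi_{2j+1},\\
(\lambda x+1)\Delta_{j+1}&=\chi_{2j}-(\lambda x-1)\chi_{2j+1}.
\end{aligned}
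$$
This system has determinant $x(1-\lambda)$. Hence $|\chi_{2j}|$ and $|\chi_{2j+1}|$ are at most a constant times $\max(|\Delta_j|,|\Delta_{j+1}|)$. The maximum is non-zero, since by \eqref{eq:rec} two consecutive $\chi_n$ cannot both vanish. If $|\lambda x-1|\ge1$, the same kind of bound holds for $\chi_{2j+2}=(\Delta_{j+1}+\chi_{2j+1})/(\lambda x-1)$. So there is a $K>0$ such that the set
$$
\mathcal J=\{j\ge1:\ \Delta_j\ne0,\ |\chi_{2j}|\le K|\Delta_j|\}
$$
contains $j$ or $j+1$ whenever $|\lambda^{j+1}-1|\ge1$. It follows that the closure of $\{\lambda^j:j\in\mathcal J\}$ contains an arc.

Divide $\mathcal J$ into eight classes, according to the sector of opening $\pi/4$ that contains $\Delta_j/\psi_j^2$. For one class $\mathcal J'$, the points $\lambda^j$ with $j\in\mathcal J'$ are still dense in some arc. Let $x_0$ be an interior point of that arc, and let the unit vector $\xi$ bisect the sector. The function $2(1+s)/(1+s-x_0)^2$ has a pole at $s=x_0-1$. So we can choose $s_0\neq0$ at which it equals $-R\bar\xi$, with $R>10K$. By \eqref{eq:rho}, $\re\rho_j(s)<0$ whenever $j\in\mathcal J'$ and $(s,\lambda^j)$ is close to $(s_0,x_0)$.

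We have found a disk $S$ around $s_0$ and an arc $I$ around $x_0^{-1}$ such that, for each $s\in S$, Proposition \ref{prop:resonance} applies at a dense set of resonances in $I$. Fix $s\in S$. For $N\ge3$, let $U_N$ be the set of $\mu\in I$ for which $F$ has a trapping tube over $\{1/N\le|z|\le1-1/N\}$ contained in $\{|w|<1/N\}$. Each $U_N$ is open and dense in $I$.

Let $\mu\in\bigcap_NU_N$. The quadratic polynomial $g_0$ has an indifferent fixed point, so it has no attracting cycle \cite{Milnor}. By Lemma \ref{lem:tube}, the $N$-th tube contains an invariant graph $\phe_N$ with $L<0$, which is part of the ring of an invariant Herman basin. The graph $\{w=0\}$ has $L=0$, so $\phe_N\not\equiv0$. On each circle $|z|=r$ with $0<r<1$, the functions $\phe_N$ are therefore not identically zero, and they tend to zero. Infinitely many of them are distinct, and distinct rings belong to distinct basins.
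\end{proof}

\section{Return maps near Misiurewicz polynomials}\label{sec:return}

Let $E$ be the vector space of polynomials of degree at most $d-2$, with any norm. For $t\in E$ put $P_t(w)=w^d+t(w)$. We regard $\mathcal S_d$ as a subset of $E$. We call a Misiurewicz polynomial \emph{simple} if its critical points are simple and none of them lies in the postcritical set.

\begin{lemma}\label{lem:simple}
Simple Misiurewicz polynomials are dense in $\mathcal S_d$.
\end{lemma}

\begin{proof}
Mark the critical points $c_1,\dots,c_{d-1}$. By \cite{DF}, $\mathcal S_d$ is the support of the bifurcation measure. By \cite[Theorem 1]{Dujardin}, every point of this support is a limit of parameters at which the $c_i$ fall transversely onto repelling cycles. This means that the $d-1$ functions $P^{n_i}(c_i)-\beta_i$, where $\beta_i$ is the continuation of the repelling point, vanish and have independent differentials. Suppose that $P^k(c_i)=c_j$ at such a parameter, with $i\ne j$ and $k\ge0$. Then $P^{k+1}(c_i)-P(c_j)$ vanishes there to second order, and the $i$-th and $j$-th differentials are proportional. This is excluded, so the parameter is simple.
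\end{proof}

Fix a simple Misiurewicz polynomial $P=P_{t_*}$. For $|\nu|=1$ and $v\in E$ define
$$
L_i^\nu(v)=\sum_{k\ge0}\nu^k\,\frac{v(P^k(c_i))}{(P^k)'(P(c_i))},\qquad i=1,\dots,d-1.
$$
The series converge geometrically. The form $L_i^\nu$ measures the response of the $i$-th critical orbit to a perturbation that is multiplied by $\nu$ at each step. In particular, if $P^l(c_i)=\beta_i$ is periodic, then $L_i^1$ is a non-zero multiple of the differential at $t_*$ of $P_t^l(c_i(t))-\beta_i(t)$.

The next lemma says that every such perturbation is felt by some critical point. The proof is Thurston's contraction argument, in the form used in \cite{Tsujii, LSvS}.

\begin{lemma}\label{lem:trans}
For every $|\nu|=1$, the map $(L_1^\nu,\dots,L_{d-1}^\nu)\colon E\to\C^{d-1}$ is an isomorphism.
\end{lemma}

\begin{proof}
Suppose that $L_i^\nu(v)=0$ for all $i$. On the finite postcritical set $X$ define $\alpha(x)=-\sum_{k\ge0}\nu^kv(P^k(x))/(P^{k+1})'(x)$. Then
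\begin{equation}\label{eq:alpha}
\nu\alpha(P(x))=P'(x)\alpha(x)+v(x)\quad(x\in X),\qquad\nu\alpha(P(c_i))=v(c_i).
\end{equation}

Let $\mathcal V$ be the space of rational functions that vanish at infinity and have only simple poles, all in $X$. The operator $P_*q(y)=\sum_{P(x)=y}q(x)/P'(x)^2$ maps $\mathcal V$ to itself. If $B$ is a large disk, then $P^{-1}(B)\Subset B$, and for $q\ne0$
$$
\int_B|P_*q|\le\int_{P^{-1}(B)}|q|<\int_B|q| .
$$
Since $\mathcal V$ has finite dimension, $1-\nu P_*$ is invertible.

Put $\langle\alpha,q\rangle=\sum_{x\in X}\alpha(x)\Res_xq$. The residue of $P_*q$ at $y$ is the sum of $(\Res_xq)/P'(x)$ over the preimages $x\in X$ of $y$, and of $q(c_i)/P''(c_i)$ over its critical preimages. So \eqref{eq:alpha} gives
$$
\nu\langle\alpha,P_*q\rangle=\langle\alpha,q\rangle+\sum_{x\in\C}\Res_x\frac{qv}{P'}=\langle\alpha,q\rangle,
$$
because $qv/P'=O(w^{-2})$ at infinity. It follows that $\alpha=0$. By \eqref{eq:alpha}, $v$ vanishes at the $d-1$ critical points, and so $v=0$.
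\end{proof}

Small copies of the Mandelbrot set near Misiurewicz parameters are classical \cite{EE, McMullen}; see \cite{Gauthier} for several critical points. We need their centers, with comparable scales for all critical points and with control of the periods.

\begin{lemma}\label{lem:centers}
Let $\omega$ be an irrational rotation and let $J$ be an open arc of the unit circle. There are $C,\vartheta>1$ with the following property. For every large $\Lambda$ there are a parameter $t_\Lambda$, tending to $t_*$ as $\Lambda\to\infty$, and integers $p_1,\dots,p_{d-1}$ with $\omega^{p_i}\in J$, such that for each $i$, with
$$
p=p_i,\qquad x_k=P_{t_\Lambda}^k(c_i(t_\Lambda)),\qquad D_k=(P_{t_\Lambda}^{k-1})'(x_1),
$$
we have $x_p=x_0$ and
\begin{equation}\label{eq:growth}
C^{-1}\Lambda\le|D_p|\le C\Lambda,\qquad|D_{k'}|\ge C^{-1}\vartheta^{k'-k}|D_k|\quad(1\le k\le k'\le p).
\end{equation}
\end{lemma}

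\begin{proof}
Let $\beta_i=P^{l_i}(c_i)$ be a repelling point of period $a_i$, and let $M_i(t)$ be the multiplier of its continuation. Choose a small disk $B_i$ around $\beta_i$ such that, for $t$ near $t_*$, the map $P_t^{a_i}$ has a contracting inverse branch $S_{i,t}\colon B_i\to B_i$ fixing $\beta_i(t)$. The backward orbit of $c_i$ accumulates on the whole Julia set, so there is a point $y_i\in B_i$ with $P^{r_i}(y_i)=c_i$. Since $P$ is simple, $(P^{r_i})'(y_i)\ne0$. Thus $y_i$ continues holomorphically to a preimage $y_i(t)$ of $c_i(t)$.

Consider the system
$$
P_t^{l_i}(c_i(t))=S_{i,t}^{k_i}(y_i(t)),\qquad i=1,\dots,d-1.
$$
As the $k_i$ tend to infinity, the right hand sides converge to $\beta_i(t)$, uniformly and exponentially fast. By Lemma \ref{lem:trans} with $\nu=1$, the limit system has a non-degenerate solution at $t_*$. So our system has a solution $t$ with $|t-t_*|$ exponentially small in $\min k_i$. For this parameter, $c_i(t)$ returns to itself after $p_i=l_i+k_ia_i+r_i$ steps.

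Since $\omega^{a_i}$ is an irrational rotation, the integers $k_i$ with $\omega^{p_i}\in J$ have bounded gaps. Given $\Lambda$, we can therefore choose them so that each $|M_i(t_*)|^{k_i}$ is comparable to $\Lambda$. Let $t_\Lambda$ be the solution. All $k_i$ are comparable to $\log\Lambda$, so $k_i|t_\Lambda-t_*|\to0$, and $|M_i(t_\Lambda)|^{k_i}$ is also comparable to $\Lambda$. The points $x_1,\dots,x_{p-1}$ stay away from the critical points, and all but boundedly many of them follow the repelling cycle. Koenigs' linearization now gives \eqref{eq:growth}.
\end{proof}

The $x_k$ are uniformly bounded, and $\kappa=P_{t_\Lambda}''(x_0)/2$ has a non-zero limit. We next estimate the first return to $x_0$ when the polynomial is perturbed differently at each step.

\begin{lemma}\label{lem:return}
Fix $i$ and $R>0$. Let $\tau_0,\dots,\tau_{p-1}\in E$ have norm at most $R\Lambda^{-2}$, and let $w_{k+1}=P_{t_\Lambda+\tau_k}(w_k)$. Put $W_k=\kappa D_p(w_k-x_0)$, and suppose that $|W_0|\le R$. Then, uniformly as $\Lambda\to\infty$,
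$$
W_p=W_0^2+\kappa D_p^2\sum_{k=0}^{p-1}\frac{\tau_k(x_k)}{D_{k+1}}+O(\Lambda^{-1}).
$$
\end{lemma}

\begin{proof}
Put $\delta_k=w_k-x_k$, and $e_k=\delta_k/D_k$ for $k\ge1$. Since $\delta_0=O(\Lambda^{-1})$ and $D_1=1$, we have
$$
e_1=\kappa\delta_0^2+\tau_0(x_0)+O(\Lambda^{-3}).
$$
For $1\le k<p$, as long as $|\delta_k|\le1$, Taylor's formula and \eqref{eq:growth} give
$$
e_{k+1}=e_k+\frac{\tau_k(x_k)}{D_{k+1}}+O\big(|D_k||e_k|^2+\Lambda^{-2}|e_k|\big).
$$
By \eqref{eq:growth} we also have $\sum|D_k|^{-1}=O(1)$, $\sum|D_k|=O(\Lambda)$ and $p=O(\log\Lambda)$. It follows by induction that $e_k=O(\Lambda^{-2})$ and $\delta_k=O(\Lambda^{-1})$ for all $k\le p$, and that the error terms add up to $O(\Lambda^{-3})$. Finally, $x_p=x_0$ gives $W_p=\kappa D_p^2e_p$.
\end{proof}

\section{Fatou components near the invariant fiber}\label{sec:main}

Fix an irrational rotation $\lambda$. For $t\in E$ and a holomorphic germ $h\colon(\C,0)\to(E,0)$, put
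$$
F_{t,h}(z,w)=(\lambda z,\ P_{t+h(z)}(w)).
$$
For $m,N\ge1$, let $\mathcal H(m,N)$ be the set of $h$ that are holomorphic and bounded by $N$ on $\{|z|<1/N\}$, and satisfy $h(z)=vz^m+O(z^{m+1})$ with $\|v\|\ge1/N$. Let $U(m,N)\subset E$ be the interior of the set of $t$ with the following property: for every $h\in\mathcal H(m,N)$, some iterate of $F_{t,h}$ has a trapping tube over an annulus in $\{0<|z|<1/N\}$.

\begin{prop}\label{prop:dense}
The set $U(m,N)\cap\mathcal S_d$ is dense in $\mathcal S_d$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:simple}, it suffices to approximate a simple Misiurewicz parameter $t_*$ by Misiurewicz parameters in $U(m,N)$.

Take $\nu_0$, $c_0$ and the tube $T$ from Proposition \ref{prop:model}. Choose an open arc $J\ni\nu_0$ and $\eta>0$ such that, for $\nu\in J$ and $(Z,W)\in T$, the closed disk of radius $\eta$ around $W^2+c_0+Z$ lies in $\operatorname{int}T_{\nu Z}$. Apply Lemma \ref{lem:centers} with $\omega=\lambda^m$. Let $\Lambda\to\infty$ along a sequence for which $\kappa D_p^2/\Lambda^2$ has a limit $\gamma_i$ for each $i$. By \eqref{eq:growth}, $\gamma_i\ne0$.

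Introduce the variables
$$
t=t_\Lambda+\Lambda^{-2}s,\qquad z=\Lambda^{-2/m}\zeta,\qquad W=\kappa D_p(w-x_0).
$$
Along an orbit of $F_{t,h}$, the perturbations in Lemma \ref{lem:return} are
$$
\tau_k=\Lambda^{-2}s+h(\lambda^kz)=\Lambda^{-2}\big(s+\omega^k\zeta^mv+O(\Lambda^{-2/m})\big).
$$
For fixed $k$, the numbers $x_k$ and $D_k$ converge to their values at $t_*$. So by \eqref{eq:growth} and dominated convergence, $F_{t,h}^{p_i}$ is given near the $i$-th critical point by
\begin{equation}\label{eq:limit}
(\zeta,W)\mapsto\big(\lambda^{p_i}\zeta,\ W^2+\gamma_iL_i^1(s)+\gamma_iL_i^\omega(v)\zeta^m+o(1)\big).
\end{equation}
The error is uniform for $h\in\mathcal H(m,N)$ and for $(s,\zeta,W)$ in bounded sets.

By Lemma \ref{lem:trans} there is a unique $s_0\in E$ with $\gamma_iL_i^1(s_0)=c_0$ for all $i$. Let $S$ be a bounded neighborhood of $s_0$ on which $|\gamma_iL_i^1(s)-c_0|<\eta/2$ for all $i$. Given $h\in\mathcal H(m,N)$, choose $i$ so that $|L_i^\omega(v)|$ is maximal. By Lemma \ref{lem:trans} this maximum lies between two positive constants independent of $h$. Put $Z=\gamma_iL_i^\omega(v)\zeta^m$. Under \eqref{eq:limit}, $Z$ is multiplied by $\omega^{p_i}\in J$. The set $\{(\zeta,W):(Z,W)\in T\}$ is a tube, and it lies in a bounded set independent of $h$. For large $\Lambda$ and all $s\in S$ it is therefore trapping, and it lies over an annulus in $\{0<|z|<1/N\}$. Hence
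$$
t_\Lambda+\Lambda^{-2}S\subset U(m,N).
$$

It remains to find a Misiurewicz parameter in this set. Setting $\zeta=0$ in \eqref{eq:limit}, the polynomial $P_t^{p_i}$ becomes a map $R_{i,s}(W)=W^2+\gamma_iL_i^1(s)+o(1)$. The critical point $c_i(t)$ has coordinate $W_i(s)=O(\Lambda^{-1})$. Both depend holomorphically on $s$. Choose $l<l'$ such that the $l$-th and $l'$-th iterates of $0$ under $W^2+c_0$ are the same repelling periodic point. The system
$$
R_{i,s}^{\,l}(W_i(s))=R_{i,s}^{\,l'}(W_i(s)),\qquad i=1,\dots,d-1,
$$
converges uniformly near $s_0$ to a system of which $s_0$ is an isolated solution. By Rouch\'e's theorem in several variables, it has solutions $s_\Lambda\to s_0$. The periodic points involved converge to a repelling one, so they are repelling for large $\Lambda$. Thus $t_\Lambda+\Lambda^{-2}s_\Lambda$ is Misiurewicz, belongs to $U(m,N)$, and tends to $t_*$.
\end{proof}

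\begin{proof}[Proof of Theorem \ref{thm:main}]
The polynomials with only repelling cycles form a $G_\delta$ set that contains all Misiurewicz polynomials. Let $\mathcal R$ be the intersection of this set with $\mathcal S_d$ and with all the $U(m,N)$. By Proposition \ref{prop:dense}, $\mathcal R$ is residual in $\mathcal S_d$.

Let $F$ be an elliptic skew product with $g_0=P_t$, $t\in\mathcal R$. Let $a_d(z)$ be the leading coefficient of $g_z$, so that $a_d(0)=1$. Since $|\lambda^n-d|\ge1$, the equation $\chi(\lambda z)-d\chi(z)=\log a_d(z)$ has a holomorphic solution near $0$ with $\chi(0)=0$. Rescaling $w$ by $e^{\chi(z)}$ makes the fiber maps monic, and a translation depending on $z$ makes them centered. Neither change affects $g_0$. So near the invariant fiber $F$ is conjugate to some $F_{t,h}$, by a change of coordinates affine in $w$.

If $h\equiv0$ we are in case (1). Otherwise $h$ vanishes at $0$ to a finite order $m$, and $h\in\mathcal H(m,N)$ for all large $N$. For each such $N$, an iterate of $F$ has a trapping tube over an annulus in $\{0<|z|<1/N\}$. As $g_0$ has no attracting cycle, Lemma \ref{lem:tube} shows that the interior of each tube lies in a Herman basin. The projection of a cycle of Herman basins stays at positive distance from $0$, so each cycle accounts for only finitely many of these tubes. This gives case (2).
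\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:P2}]
Since $\lambda$ is Brjuno, $\lambda z+z^2$ has a Siegel disk $\Delta$, with linearizing map $h\colon D\to\Delta$. On $\Delta\times\C$ our map is conjugate to $(\lambda z,\ w^2+c+h(z))$. As $h\not\equiv0$, the proof of Theorem \ref{thm:main} gives infinitely many cycles of Herman basins for every $c\in\mathcal R$. A Fatou component with bounded orbits projects into a Fatou component of the base polynomial. These basins are therefore also Fatou components of the map on $\mathbb P^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABDPR} M. Astorg, X. Buff, R. Dujardin, H. Peters, J. Raissy, \emph{A two-dimensional polynomial mapping with a wandering Fatou component}, Ann. of Math. 184 (2016), 263--313.

\bibitem{BFP} L. Boc-Thaler, J. E. Forn\ae ss, H. Peters, \emph{Fatou components with punctured limit sets}, Ergodic Theory Dynam. Systems 35 (2015), 1380--1393.

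\bibitem{BZ} F. Bracci, D. Zaitsev, \emph{Dynamics of one-resonant biholomorphisms}, J. Eur. Math. Soc. 15 (2013), 179--200.

\bibitem{BE} X. Buff, A. Epstein, \emph{A parabolic Pommerenke--Levin--Yoccoz inequality}, Fund. Math. 172 (2002), 249--289.

\bibitem{Buzzard} G. Buzzard, \emph{Infinitely many periodic attractors for holomorphic maps of 2 variables}, Ann. of Math. 145 (1997), 389--417.

\bibitem{Dujardin} R. Dujardin, \emph{The supports of higher bifurcation currents}, Ann. Fac. Sci. Toulouse Math. 22 (2013), 445--464; arXiv:1202.3249.

\bibitem{DF} R. Dujardin, C. Favre, \emph{Distribution of rational maps with a preperiodic critical point}, Amer. J. Math. 130 (2008), 979--1032.

\bibitem{EE} J.-P. Eckmann, H. Epstein, \emph{Scaling of Mandelbrot sets generated by critical point preperiodicity}, Comm. Math. Phys. 101 (1985), 283--289.

\bibitem{FS} J. E. Forn\ae ss, N. Sibony, \emph{Classification of recurrent domains for some holomorphic maps}, Math. Ann. 301 (1995), 813--820.

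\bibitem{Gauthier} T. Gauthier, \emph{Higher bifurcation currents, neutral cycles, and the Mandelbrot set}, Indiana Univ. Math. J. 63 (2014), 917--937.

\bibitem{Gavosto} E. Gavosto, \emph{Attracting basins in $\mathbb P^2$}, J. Geom. Anal. 8 (1998), 433--440.

\bibitem{JS} Z. Ji, W. Shen, \emph{The wandering domain problem for attracting polynomial skew products}, Comment. Math. Helv. (2026).

\bibitem{Krikorian} R. Krikorian, \emph{Existence of exotic rotation domains and Herman rings for quadratic H\'enon maps}, arXiv:2511.01044.

\bibitem{LSvS} G. Levin, W. Shen, S. van Strien, \emph{Positive transversality via transfer operators and holomorphic motions with applications to monotonicity for interval maps}, Nonlinearity 33 (2020), 3970--4012.

\bibitem{Lilov} K. Lilov, \emph{Fatou theory in two dimensions}, PhD thesis, University of Michigan, 2004.

\bibitem{McMullen} C. McMullen, \emph{The Mandelbrot set is universal}, in: The Mandelbrot set, theme and variations, Cambridge Univ. Press, 2000, 1--17.

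\bibitem{Milnor} J. Milnor, \emph{Dynamics in one complex variable}, third edition, Princeton Univ. Press, 2006.

\bibitem{PR} H. Peters, J. Raissy, \emph{Fatou components of elliptic polynomial skew products}, Ergodic Theory Dynam. Systems 39 (2019), 2235--2247.

\bibitem{PS} H. Peters, I. M. Smit, \emph{Fatou components of attracting skew-products}, J. Geom. Anal. 28 (2018), 84--110.

\bibitem{Ponce} M. Ponce, \emph{An example showing that fibred quadratic polynomials admit many attracting invariant curves}, arXiv:0909.2271.

\bibitem{Po} J. P\"oschel, \emph{On invariant manifolds of complex analytic mappings near fixed points}, Exposition. Math. 4 (1986), 97--109.

\bibitem{Sester} O. Sester, \emph{Hyperbolicit\'e des polyn\^omes fibr\'es}, Bull. Soc. Math. France 127 (1999), 393--428.

\bibitem{Tsujii} M. Tsujii, \emph{A simple proof for monotonicity of entropy in the quadratic family}, Ergodic Theory Dynam. Systems 20 (2000), 925--933.

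\bibitem{Ye} Z. Ye, \emph{Hyperbolic area methods in meromorphic dynamics and elliptic polynomial skew products}, arXiv:2609.30067.

\end{thebibliography}

\end{document}
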